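\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm*}{\normalfont\scshape Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup}

\def\Z{\mathbb{Z}}
\def\FL{\mathbf{F}}
\def\I{\mathbf{I}}
\def\C{\mathbf{C}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\0{\mathbf{0}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of conciseness\\ in compact $R$-analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

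\begin{document}

\maketitle

\begin{abstract}
\blfootnote{\textbf{Mathematics Subject Classification (2020):} 20E18, 20F10, 22E20\newline
\textbf{Keywords:} $R$-analytic groups, group words, conciseness, linear groups}
We give a short proof of Zozaya's theorem that a word taking finitely many values in a compact $R$-analytic group has finite verbal subgroup. The argument treats pro-$p$ domains $R$ of all Krull dimensions at once. In characteristic zero, it includes a brief proof that these groups are linear.
\end{abstract}

\section{Introduction}

Let $w$ be a \emph{word}, that is, an element of a free group $F(x_1,\dots,x_k)$. For a group $G$, write $w\{G\}$ for the set of all values $w(g_1,\dots,g_k)$ with $g_i\in G$, and $w(G)$ for the \emph{verbal subgroup} they generate. One calls $w$ \emph{concise} in a class of groups if, within that class, finiteness of $w\{G\}$ forces finiteness of $w(G)$.

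P.~Hall asked whether all words are concise in all groups. The answer is negative (Ivanov \cite{Iva}), although it is positive for linear groups (Merzljakov \cite{Mer}) and for virtually nilpotent groups (Turner-Smith \cite{TS}). For profinite groups the question is, to our knowledge, still open. The purpose of this note is to simplify the proof of the following case of it.

\begin{mainthm*}[Zozaya \cite{Zoz}]
Let $R$ be a pro-$p$ domain, $G$ a compact $R$-analytic group and $w$ a word. If $w\{G\}$ is finite, then so is $w(G)$.
\end{mainthm*}

The proof in \cite{Zoz} first settles the rings of Krull dimension one, and most of the work goes into reducing to them. From an explicit atlas of $G$, a new analytic group is built over each member of a family of one-dimensional quotients of $R$. A marginal subgroup carries the hypothesis to these groups, and Baire's theorem, together with the theory of integral extensions, brings the conclusion back to $G$. In characteristic zero there is a second route: Casals-Ruiz and Zozaya \cite{CZ} proved that $G$ is linear. They also use one-dimensional quotients, combined with a uniform degree bound in Ado's theorem and an ultrapower.

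Our proof needs no such reduction.

In characteristic zero, we \emph{embed} $R$ in a single complete valued field $K$. An open subgroup of $G$ then lies in a Lie group over $K$, and the classical form of Ado's theorem shows that $G$ is linear. Enlarging $R$ by means of a valuation is an idea of Jaikin-Zapirain \cite[Section 2]{Ja}, who used it to prove linearity for finitely generated groups. He passes to another pro-$p$ domain and needs an integral version of Ado's theorem; staying in the field $K$ avoids this.

In characteristic $p$, we do not change the ring at all. We use a representation with central kernel, due to Jaikin-Zapirain \cite[Proposition 5.1]{Jai} and constructed again below. From there we reach a virtually nilpotent quotient through a triangular subgroup, following the outline of the one-dimensional case \cite[Proposition 4.2]{Zoz}. That case relies on the topological Tits alternative over a local field. Our observation is that Platonov's older theorem on linear groups with a law is enough. It holds over every field, and the law it requires exists for elementary reasons, so the dimension of $R$ becomes irrelevant.

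The Main Theorem is restated in \cite{Zoz} in terms of \emph{strong conciseness} (see \cite{DKS}, and \cite{HZ} for related results). We recover this form too.

\begin{corollary}
\label{strong}
If a word $w$ takes fewer than $2^{\aleph_0}$ values in a compact $R$-analytic group $G$, then $w(G)$ is finite.
\end{corollary}

\textit{Notation and conventions}. We write $X^{(n)}$ for the Cartesian product of $n$ copies of $X$, and $x^g=g^{-1}xg$. A group is \emph{linear} if it embeds, as an abstract group, in some $\GL_n(K)$ with $K$ a field. Throughout, $R$ is a \emph{pro-$p$ domain}: a complete Noetherian local domain with maximal ideal $\m$ and finite residue field of characteristic $p$. Thus $\charac R$ is $0$ or $p$. We assume $\m\neq0$, since otherwise all compact $R$-analytic groups are finite.

\section{\texorpdfstring{$R$}{R}-standard groups}

This section recalls the local structure of analytic groups and constructs the representation needed in characteristic $p$.

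An \emph{$R$-analytic group} is a topological group with an atlas of charts onto open subsets of $R^{(d)}$, such that the changes of chart, the multiplication and the inversion are locally given by power series over $R$. Every such group has an open \emph{$R$-standard} subgroup $S$ \cite[Theorem 13.20]{DDMS}. This means that a chart identifies $S$ with $(\m^N)^{(d)}$, for some $N\geq1$, in such a way that
\[
1=\0,\qquad xy=\FL(x,y),\qquad x^{-1}=\I(x).
\]
Here $\FL\in R[[\X,\Y]]^{(d)}$ is a formal group law with formal inverse $\I$, and $\X,\Y$ are $d$-tuples of indeterminates. In other words, $\FL$ and $\I$ have no constant terms and satisfy the group axioms as identities of power series. (To find $S$, take a chart sending $1$ to $\0$ and let $N$ be large. The axioms hold formally because a power series vanishing on some $(\m^N)^{(n)}$ is zero \cite[Lemma 9]{Ja}.) If the ambient group is compact, then $S$ has finite index.

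\begin{lemma}[cf.\ {\cite[Proposition 5.1]{Jai}}]
\label{central}
For every $R$-standard group $S$ there is a homomorphism $\rho\colon S\to\GL_n(R)$, for some $n$, whose kernel is central.
\end{lemma}

\begin{proof}
Conjugation is given by $x^g=\C(g,x)$, where $\C(\X,\Y)=\FL(\I(\X),\FL(\Y,\X))$. For $g,h\in S$, the formal group axioms give
\[
\C(g,\0)=\0,\qquad \C(\0,\Y)=\Y,\qquad \C(h,\C(g,\Y))=\C(gh,\Y).
\]
Hence $(g\cdot f)(\Y)=f(\C(g,\Y))$ defines an action of $S$ on the $R$-algebra $R[[\Y]]$, and this action preserves the ideal $J=(Y_1,\dots,Y_d)$. Expand
\[
C_i(\X,\Y)-Y_i=\sum_\alpha c_{i,\alpha}(\X)\,\Y^\alpha\qquad(1\le i\le d).
\]
As $R[[\X]]$ is Noetherian, there is an $\ell$ such that the ideal generated by all the $c_{i,\alpha}$ is generated by those with $|\alpha|\le\ell$. Let $\rho$ be the action of $S$ on $R[[\Y]]/J^{\ell+1}$, a free $R$-module of finite rank.

If $\rho(g)=1$, then $C_i(g,\Y)\equiv Y_i \pmod{J^{\ell+1}}$ for all $i$, so $c_{i,\alpha}(g)=0$ whenever $|\alpha|\le\ell$. Evaluation at $g$ is a ring homomorphism $R[[\X]]\to R$, so it kills every $c_{i,\alpha}$. Thus $\C(g,\Y)=\Y$, and $g$ is central.
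\end{proof}

\section{Extension of scalars}

A Noetherian local domain that is not a field is dominated by a discrete valuation ring of its field of fractions \cite[Proposition 7.1.7]{EGA}. Completing that valuation ring, we obtain a complete discretely valued field $K$, with valuation ring $\OO$ and maximal ideal $\n$, such that
\begin{equation}
\label{embedding}
R\subseteq\OO\qquad\text{and}\qquad\m\subseteq\n .
\end{equation}
For example, if $R=\Z_p[[t_1,\dots,t_s]]$ one can take the $\m$-adic order as the valuation. Since $\m^r\subseteq\n^r$ for all $r$, the inclusion is continuous. Therefore a power series over $R$, evaluated at elements of $\m$, has the same sum in $R$ as in $\OO$.

When $\charac K=0$, we have two classical theorems at our disposal. Neither requires $K$ to be locally compact.
\begin{itemize}
\item[(A)] (Ado \cite[Chapter I, \S7]{Bou}). Every finite-dimensional Lie algebra over $K$ embeds in some $\mathfrak{gl}_n(K)$.
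\item[(B)] (Lie correspondence \cite[Part II, Chapter V, \S\S6--7]{Serre}, \cite[Chapter III, \S4]{Bou}). If $L$ and $L'$ are analytic groups over $K$, every Lie algebra homomorphism $\Lie(L)\to\Lie(L')$ is the differential of an analytic local homomorphism, defined on a neighbourhood of the identity of $L$.
\end{itemize}

\begin{proposition}[cf.\ \cite{CZ}]
\label{linear}
A compact $R$-analytic group $G$ with $\charac R=0$ is linear over $K$.
\end{proposition}

\begin{proof}
Let $S=(\m^N)^{(d)}$ be an open $R$-standard subgroup, with formal group law $\FL$. By (\ref{embedding}), $\FL$ is also a formal group law over $\OO$. It therefore makes $L=\n^{(d)}$ an analytic group over $K$ \cite[Part II, Chapter IV, \S8]{Serre}, which contains $S$ as a subgroup. The sets $L_r=(\n^r)^{(d)}$ are subgroups of $L$ and form a base of neighbourhoods of the identity.

By (A) and (B), there is an analytic local homomorphism $\theta$ from $L$ to some $\GL_n(K)$ with injective differential. By the inverse function theorem, $\theta$ is injective near the identity. So for some $r\geq N$ it restricts to a faithful representation of $L_r$.

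The subgroup $S\cap L_r$ contains $(\m^r)^{(d)}$. Hence it is open in $G$, and so has finite index. Inducing $\theta$ from $S\cap L_r$ to $G$ gives a faithful finite-dimensional representation of $G$ over $K$.
\end{proof}

\section{Proof of the Main Theorem}

What remains is abstract group theory. We use the following standard results.
\begin{itemize}
\item[(C)] All words are concise in linear groups \cite{Mer} and in virtually nilpotent groups \cite[Corollary 2]{TS}.
\item[(D)] A subgroup of $\GL_n(E)$ that satisfies a non-trivial law is virtually soluble (Platonov \cite[Theorem 10.15]{Weh}). If the field $E$ is algebraically closed, it therefore has a triangularisable subgroup of finite index (Lie--Kolchin--Mal'cev \cite[Theorem 3.6]{Weh}).
\item[(E)] The elements of finite order in a nilpotent group form a subgroup. In a torsion-free nilpotent group, $a^q=b^q$ with $q\geq1$ implies $a=b$ \cite[\S16.2]{KM}.
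\item[(F)] A finite set of elements of finite order that is closed under conjugation generates a finite subgroup (Dietzmann \cite[14.5.7]{Rob}).
\end{itemize}

\subsection{Central extensions of linear groups}

\begin{proposition}
\label{charp}
Let $S$ be a subgroup of finite index in a group $G$, and let $E$ be a field of characteristic $p$. Suppose that some homomorphism $\rho\colon S\to\GL_n(E)$ has kernel contained in $Z(S)$. Then every word is concise in $G$.
\end{proposition}

\begin{proof}
We may assume that $E$ is algebraically closed. Let $w\neq1$ be a word with $|w\{G\}|=m<\infty$. Conjugation permutes $w\{G\}$, so $g^{m!}$ centralises $w\{G\}$ for every $g\in G$. Thus $G$ satisfies the law
\[
[\,w(x_1,\dots,x_k),\,y^{m!}\,]=1,
\]
which is non-trivial because $y$ is a new variable. By (D), $S$ has a subgroup $H$ of finite index such that $\rho(H)$ is triangular in a suitable basis. Replacing $H$ by its normal core, we may take $H$ normal in $G$.

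Put $U=[H,H]$ and let $q\geq n$ be a power of $p$. The group $\rho(U)$ is unitriangular, so it is nilpotent and has exponent dividing $q$. As $\ker\rho$ is central in $S$, it follows that $U$ is nilpotent and that $u^q\in Z(S)$ for all $u\in U$. Let $T$ be the torsion subgroup of $U$; it is characteristic in $U$, hence normal in $G$. For $u\in U$ and $h\in H$ we have
\[
(u^h)^q=(u^q)^h=u^q,
\]
and (E), applied to $U/T$, gives $u^hT=uT$. So $H/T$ is nilpotent of class at most $2$, and $G/T$ is virtually nilpotent.

By (C), the group $w(G/T)=w(G)T/T$ is finite. Since $T$ is periodic, every element of $w\{G\}$ has finite order, and $w(G)$ is finite by (F).
\end{proof}

\subsection{Analytic groups}

\begin{proof}[Proof of the Main Theorem]
If $\charac R=0$, then $G$ is linear by Proposition \ref{linear}, and (C) applies. If $\charac R=p$, take an open $R$-standard subgroup $S$ of $G$. It has finite index, and Lemma \ref{central} gives a representation of $S$ with central kernel over the field of fractions of $R$. Now apply Proposition \ref{charp}.
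\end{proof}

The embedding (\ref{embedding}) exists in either characteristic, and it also yields the strong form of the theorem.

\begin{proof}[Proof of Corollary \ref{strong}]
By the Main Theorem and compactness, it suffices to show that the analytic map $w\colon G^{(k)}\to G$ is locally constant. Each point has a neighbourhood, identified with some $(\m^N)^{(n)}$, on which every coordinate of $w$ is given by a power series $f$ over $R$.

Suppose that $f(a)\neq f(\0)$ for some $a\in(\m^N)^{(n)}$. Then $f(ta)=\sum_j b_jt^j$ for $t\in R$, where $b_j\in\m^j$ and $b_j\neq0$ for some $j\geq1$. Strassmann's theorem \cite[Chapter 4]{Cas} states that a non-zero power series over $K$ whose coefficients tend to $0$ has only finitely many zeros in $\OO$. Hence the map $t\mapsto f(ta)$ has finite fibres on $R$. The infinite profinite ring $R$ has at least $2^{\aleph_0}$ elements, so $w$ takes at least $2^{\aleph_0}$ values, a contradiction.
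\end{proof}

\end{document}
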